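# Square-tiled graph cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute, in every loop order and with arbitrary coefficients, the cohomology of Kontsevich's commutative graph complex for closed graphs carrying a nowhere-zero flow with values in $\mathbb Z$ or $\mathbb Z^2$. In the first case it vanishes. In the second it is concentrated in the trivalent degree and has an explicit basis indexed by square-tiled surfaces. As applications, we classify the weight systems for such flows and show that directed cycles contribute nothing to the wheeled resolution of positively graded Lie bialgebras.

## Introduction

Kontsevich's commutative graph complex [13] is spanned by connected graphs, and its differential splits vertices. Its even version computes the top weight cohomology of the moduli space of curves [5]. The cohomology is now known in the lowest possible degree [21, 23, 19], and its total dimension grows superexponentially with the loop order [4]. Almost all of it remains unexplained.

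Markl and Voronov [15], developing an idea of Kontsevich, found a version that can be computed completely. Their graphs have legs and are directed, with no sources, sinks or directed cycles, and the cohomology lies in the trivalent degree. These restrictions matter. Extra cohomology appears once directed cycles are allowed [17]. If one removes the legs and allows sources and sinks, one recovers the cohomology of Kontsevich's original complex [22].

In this paper we treat closed graphs with no restriction on cycles. We label the edges by nonzero elements of a lattice, conserved at every vertex. Theorem 5 computes the resulting cohomology, over the integers and equivariantly, for lattices of rank one and two. In rank one it vanishes. In rank two it lies in the trivalent degree, and its basis elements are the branched covers of a torus with marked points over the origin. Although the graphs carry no ribbon structure, every basis element acquires one. In loop order $g$, the first nonzero step of a natural filtration already has dimension at least $(g-2)!$.

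The proof uses three filtrations.

- The first records the areas of convex polygons attached to the vertices. Such polygons are familiar from tropical geometry [18] and from the homotopy Lie algebras of [10, 12].
- The second adapts the $\frac12$PROP argument of [15]. The path grading used there is infinite in the presence of cycles, and we replace it by a quadratic function of the flow.
- The third is the classical Delaunay energy [16, 3]. The acyclicity statement it gives is a surface analogue of a result of Orden and Santos on planar point sets [20].

We do not compute the cohomology of the complex without flows, and we make no claim about lattices of rank three or more.

**Contents:** 1. Flows and surfaces. 2. The area grading. 3. A path grading for graphs with cycles. 4. Convex decompositions. 5. Weight systems. 6. Wheels and links.

## 1. Flows and surfaces

Until Section 6, a *graph* is finite and connected, has no legs, and has all valences at least three. Loops and multiple edges are allowed. Its *loop order* $g\ge2$ is its first Betti number. It has at most $3g-3$ edges, with equality exactly for trivalent graphs.

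A *marking* is an isomorphism from the free group $F_g$ to the fundamental group, given up to conjugation. Marked graphs have no nontrivial automorphisms, and $\mathrm{Out}(F_g)$ acts on them with finite stabilizers [7].

Let $L$ be an abelian group. An *$L$-flow* assigns an element $x(h)\in L$ to every half-edge $h$. The two halves of an edge must get opposite values, and the values at each vertex must sum to zero. The flow is *nowhere zero* if all $x(h)\neq0$.

To *split* a vertex, divide its half-edges into two sets $S,S'$ with at least two elements each. Attach these to two new vertices and join them by a new edge. Markings and flows extend uniquely. The new edge carries $\pm x(S)$, where $x(S)=\sum_{h\in S}x(h)$.

**Definition 1.** Let $C_g(L)$ be the abelian group generated by isomorphism classes of marked graphs of loop order $g$ with a nowhere-zero $L$-flow and an ordering of the edges. Reordering the edges multiplies a generator by the sign of the permutation. The degree is the number of edges. The differential $\partial$ sums over all splittings with $x(S)\ne0$, placing the new edge first. For a rational representation $V$ of $\mathrm{Out}(F_g)$, put
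$$G_g(L;V):=(C_g(L)\otimes V)_{\mathrm{Out}(F_g)}.$$

The complex $C_g(L)$ is the quotient of the complex of all flows by the subcomplex of flows vanishing on some edge. In particular $\partial^2=0$.

**Example 2.** The choices $V=\mathbb Q$ and $V=\det:=\Lambda^gH_1(F_g;\mathbb Q)$ give the even and odd graph complexes, with flows added. An odd orientation of a trivalent graph amounts to a cyclic order at each vertex, up to an even number of reversals [6]. So the top cohomology of $G_g(L;\det)$ is spanned by trivalent graphs with flows, modulo the usual relations AS and IHX and the vanishing of every graph with a zero edge.

**Definition 3.** A *square-tiled surface* $X$ consists of a closed connected surface, a branched cover $\pi:X\to\mathbb R^2/\mathbb Z^2$, and a nonempty set $Z\subset\pi^{-1}(0)$ containing all ramification points. Its *area* is the degree of $\pi$. Its *loop order* is the rank of the free group $\pi_1(X\setminus Z)$. Isomorphisms commute with $\pi$ and preserve $Z$. Markings are defined as for graphs, using $\pi_1(X\setminus Z)$.

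A *saddle connection* is a straight segment in $X$ that meets $Z$ exactly in its endpoints. A *convex decomposition* is a set of saddle connections, with disjoint interiors, that cuts $X$ into convex polygons. We require the points of $Z$ to occur in these polygons exactly as the corners, with all angles less than $\pi$. If all the polygons are triangles, we speak of a *triangulation*.

The dual graph of a convex decomposition is a deformation retract of $X\setminus Z$. It carries a nowhere-zero $\mathbb Z^2$-flow, given by the side vectors of the polygons taken counterclockwise.

Fix a positive definite quadratic form $q$ on $\mathbb R^2$ whose three coefficients are linearly independent over $\mathbb Q$. Circles and angles will refer to $q$. Areas are normalized so that the unit square has area one.

**Lemma 4.** *No four points of $\mathbb Z^2$ lie on a circle.*

*Proof.* Suppose that $p_1,\dots,p_4$ do. No three are collinear, so there are nonzero integers $c_i$ with $\sum c_i=0$ and $\sum c_ip_i=0$. On the circle $q$ agrees with an affine function, hence $\sum c_iq(p_i)=0$. By the choice of $q$, it follows that $\sum c_if(p_i)=0$ for all polynomials $f$ of degree at most two. But a suitable product of two affine functions vanishes at $p_2,p_3,p_4$ and not at $p_1$. ∎

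Given an edge of a triangulation, lay out its two adjacent triangles in the plane. The edge is *illegal* if the far vertex of one lies inside the circumcircle of the other.

We use the following theorem [16, §4], [3]. A closed piecewise flat surface, with a finite nonempty set of marked points containing the cone points, has a unique Delaunay tessellation. Its faces are polygons inscribed in circles. A triangulation with the given vertex set has no illegal edge if and only if it refines this tessellation.

By Lemma 4, every square-tiled surface $X$ therefore has exactly one triangulation without illegal edges. Denote its dual graph, with its flow, by $\Gamma_X$. We can now state the main result, which is proved in Section 4.

**Theorem 5.** *Let $g\ge2$.*

*(i) The complex $C_g(\mathbb Z)$ is acyclic.*

*(ii) The cohomology of $C_g(\mathbb Z^2)$ vanishes outside degree $3g-3$. In that degree it is free abelian. A basis is given by the graphs $\Gamma_X$, where $X$ runs over the isomorphism classes of marked square-tiled surfaces of loop order $g$.*

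Let $\mathrm{sgn}_X$ be the sign of the action of $\mathrm{Aut}(X)$ on the edges of $\Gamma_X$. A choice of marking embeds this finite group in $\mathrm{Out}(F_g)$.

**Corollary 6.** *For every $V$, the complex $G_g(\mathbb Z;V)$ is acyclic, and*
$$H^i(G_g(\mathbb Z^2;V))\cong\begin{cases}\bigoplus_X(V\otimes \mathrm{sgn}_X)_{\mathrm{Aut}(X)}&\text{if } i=3g-3,\\ 0&\text{otherwise.}\end{cases}$$
*Here $X$ runs over the unmarked square-tiled surfaces of loop order $g$. For $V=\det$, the graphs $\Gamma_X$ form a basis.*

*Proof.* Since stabilizers are finite, $C_g(L)\otimes\mathbb Q$ is a bounded complex of projective $\mathbb Q[\mathrm{Out}(F_g)]$-modules. By Theorem 5, its cohomology is either zero or the sum of the modules induced from the characters $\mathrm{sgn}_X$. This is again projective, so the complex is homotopy equivalent to its cohomology. Now tensor with $V$ and take coinvariants.

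Automorphisms of $X$ preserve the counterclockwise cyclic orders on $\Gamma_X$. Hence $\det\otimes\,\mathrm{sgn}_X$ is trivial, by Example 2. ∎

All our filtrations will be used through the following lemma.

**Lemma 7.** *Let $C$ be a cochain complex of free abelian groups that vanishes above degree $t$. Suppose that each element of a homogeneous basis has a height in a well-ordered set, and that $\partial$ does not raise heights. If each graded piece has free cohomology concentrated in degree $t$, then so does $C$. Representatives of bases for the graded pieces give a basis of $H^t(C)$. In particular, if the graded pieces are acyclic, so is $C$.*

*Proof.* Use transfinite induction on the height $w$, with the exact sequences
$$0\to C_{<w}\to C_{\le w}\to \mathrm{gr}_wC\to0$$
and the fact that cohomology commutes with directed unions. ∎

## 2. The area grading

Let $y_1,\dots,y_n$ be nonzero plane vectors with sum zero. The closed path that they trace has signed area
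$$a(y_1,\dots,y_n)=\tfrac12\sum_{i<j}\det(y_i,y_j),$$
which depends only on their cyclic order. If the vectors span the plane, call the order *convex* when their directions go once around the circle counterclockwise, with ties broken arbitrarily. All convex orders trace the same convex polygon.

**Lemma 8.** *If the vectors span the plane, then $a$ is maximal exactly for the convex orders.*

*Proof.* Take a maximizing order. Moving $y_i$ past the next $k$ vectors changes $a$ by
$$-\det(y_i,y_{i+1}+\dots+y_{i+k}).$$
So all vertices of the path lie weakly to the left of each of its directed segments. The path therefore runs counterclockwise along the boundary of its convex hull $K$, say $w\ge1$ times, and $a=w\cdot\mathrm{area}(K)$. A convex order traces the dilate $wK$, of area $w^2\cdot\mathrm{area}(K)$. Maximality forces $w=1$. ∎

Consider a graph with a nowhere-zero $\mathbb Z^2$-flow. A vertex is *thick* if its vectors span the plane, and *thin* otherwise. For a thick vertex $v$, let $P_v$ be the convex lattice polygon traced by its vectors, and let $A(v)$ be its area. For a thin vertex put $A(v)=0$. The *area* of the graph is
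$$A=\sum_vA(v)\in\tfrac12\mathbb Z_{\ge0}.$$

A *side* of a thick vertex is a maximal set of its half-edges whose vectors are positive multiples of one another. A graph is *polygonal* if all its vertices are thick and each side is a single half-edge.

**Proposition 9.** *Splitting does not raise the area. The splittings that preserve it are:*

*(a) all splittings of thin vertices;*

*(b) those that move at least two half-edges of one side to a new thin vertex;*

*(c) certain splittings of a thick vertex into two thick vertices.*

*For a polygonal graph, they are exactly the cuts of a polygon $P_v$ along a diagonal.*

*Proof.* A thin vertex splits into thin vertices. Suppose that a thick vertex $v$ splits into $v_1,v_2$, which receive the sets $S,S'$. Order $S$ so that, followed by $-x(S)$, it is in convex order. If $v_1$ is thin, use any order. Do the same for $S'$.

The concatenated order has signed area $A(v_1)+A(v_2)$. By Lemma 8 this is at most $A(v)$, and equality forces $S$ to be an interval in a convex order.

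At least one new vertex is thick. If equality holds and $v_1$ is thin, then $S$ lies in one side, because opposite sides of a convex polygon are not adjacent. Conversely, a splitting of type (b) leaves $P_v$ unchanged.

In a polygonal graph the convex order at $v$ is unique. Its divisions into two intervals of length at least two correspond to the diagonals of $P_v$, and cutting along a diagonal preserves area. ∎

Let $\mathcal A$ be the graded complex associated with $C_g(\mathbb Z^2)$ and the area filtration. By Proposition 9, polygonal graphs span a subcomplex $\mathcal P\subset\mathcal A$.

## 3. A path grading for graphs with cycles

**Proposition 10.** *The complex $\mathcal A/\mathcal P$ is acyclic.*

We first introduce some terminology. Call a half-edge $h$ *outgoing* if $x(h)$ is lexicographically positive, and *incoming* otherwise. This directs every edge. The *weight* $|h|\ge1$ is the greatest common divisor of the coordinates of $x(h)$.

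A *node* is either a thin vertex or a side of a thick vertex. At a thin vertex, the total incoming and outgoing weights agree. In a side, the half-edges are all incoming or all outgoing. Our substitute for the path grading is
$$\Phi=\sum_{\text{nodes }v}\ \sum_{\{h,h'\}}|h|\,|h'|\ \in\mathbb Z_{\ge0},$$
where $\{h,h'\}$ runs over the unordered pairs of distinct outgoing half-edges of $v$.

An edge is *large* if the following three conditions hold:

- it is the only outgoing edge of its initial node;
- it is the only incoming edge of its final node;
- at least one of these two nodes is a thin vertex.

A large edge is never a loop, since there are no bivalent vertices.

A node is *crowded* if it is a thin vertex with at least two incoming and two outgoing half-edges, or a side with at least two half-edges.

Finally, let $p$ be the number of thick vertices and $\mu$ the number of edges that are not large.

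*Proof of Proposition 10.* Use the lexicographically ordered height $(-p,\Phi,-\mu)$. Its values are well ordered, because $p$ and $\mu$ are bounded in terms of $g$.

*Step 1: splittings that preserve $p$ and $\Phi$.* Type (c) raises $p$, while types (a) and (b) preserve it.

Consider type (a), with the new edge directed from $v_1$ to $v_2$. Let $o_1,o_2$ be the total weights of the old outgoing half-edges at $v_1,v_2$. Let $i_2$ be the total weight of the old incoming half-edges at $v_2$. The new edge has weight $o_2-i_2$, so $\Phi$ changes by
$$o_1(o_2-i_2)-o_1o_2=-o_1i_2\le0 .$$
For type (b) at an outgoing side, the same computation applies with $i_2=0$. At an incoming side, no term of $\Phi$ is affected.

So the splittings that preserve $p$ and $\Phi$ are precisely the *detachments*. A detachment moves a set $S$ of at least two half-edges of a node $v$, all incoming or all outgoing, to a new thin vertex.

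*Step 2: detachments that preserve $\mu$.* Suppose that $S$ consists of incoming half-edges; the other case is symmetric. No old incoming half-edge of $v$ is the only incoming half-edge of its node, either before or after the detachment. The outgoing half-edges stay together at a node of the same kind. Hence an old edge is large afterwards if and only if it was large before.

The new edge is large exactly when $S$ contains all incoming half-edges of $v$. Call such a detachment *full*. It preserves $\mu$, and every other detachment raises $\mu$.

A node admits a full detachment exactly when it is crowded, and it then admits only one. Indeed, at a thin vertex, detaching all inputs and detaching all outputs are the same splitting. The two resulting nodes are not crowded, and the other nodes are unaffected.

Thus $\partial$ does not raise the height, and the graded differential is the sum of the full detachments.

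*Step 3: the graded complex.* Contracting a large edge undoes a full detachment. Contracting all large edges of a graph therefore gives a graph $G_0$ without large edges. The original graph is obtained from $G_0$ by full detachments at a subset of its crowded nodes. Every subset can occur. Different subsets give different marked graphs, since $G_0$ has no automorphisms.

The graded complex is consequently a direct sum, over the graphs $G_0$, of shifted tensor products of complexes
$$\mathbb Z\xrightarrow{\ \cong\ }\mathbb Z,$$
with one factor for each crowded node. Such a summand is acyclic if there is at least one factor.

It remains to show that a graph with neither large edges nor crowded nodes is polygonal. Its sides are single half-edges. Suppose that it has a thin vertex, and choose an edge $e$ of maximal weight among the edges that meet thin vertices.

If the initial node of $e$ had two outgoing half-edges, it would be a thin vertex with a single incoming half-edge. That half-edge would be heavier than $e$, which is impossible. So $e$ is the only outgoing edge of its initial node. In the same way, it is the only incoming edge of its final node. Then $e$ is large, a contradiction. ∎

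## 4. Convex decompositions

Given a polygonal graph, glue the polygons $P_v$ by translations as its edges prescribe. The result is a closed connected surface. The polygons have their corners in $\mathbb Z^2$, so their projections to $\mathbb R^2/\mathbb Z^2$ fit together. Taking $Z$ to be the image of the corners, we obtain a square-tiled surface with a convex decomposition.

This construction is inverse to passing to the dual graph, and it preserves markings and area. Cutting along a diagonal does not change the surface. A marked surface has no nontrivial automorphism, since such an automorphism would act nontrivially on the marked graph $\Gamma_X$. Therefore
$$\mathcal P=\bigoplus_XC(X),\tag{1}$$
where $X$ runs over the marked square-tiled surfaces of loop order $g$. The complex $C(X)$ has the convex decompositions of $X$ as a basis, and its differential adds a diagonal.

For a plane triangle, let $\ell$ be the affine function that agrees with $q$ at its corners. The open disc bounded by its circumcircle is $\{q<\ell\}$. So an edge is illegal exactly when the piecewise affine interpolation of $q$ bends strictly downwards across it.

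**Lemma 11.** *Deleting any set of illegal edges from a triangulation of $X$ leaves a convex decomposition.*

*Proof.* Consider a sequence of consecutive corners of triangles at a point of $Z$, separated only by illegal edges. We claim that their total angle is less than $\pi$.

Otherwise, take a shortest such sequence of total angle at least $\pi$. Its total angle is less than $2\pi$, so we can lay it out in the plane with the common vertex at the origin. Extend the interpolation of $q$ on each triangle linearly to the sector that the triangle spans. The resulting function $u$ is positive away from the origin and concave across the separating rays.

The union of the sectors contains a closed half-plane, bounded by a line $\mathbb Rr$. The function $u$ is concave on this half-plane, which gives the contradiction
$$0=u(0)\ge\tfrac12\big(u(r)+u(-r)\big)>0.$$
This proves the claim.

The full angle at a point of $Z$ is at least $2\pi$. So, after the deletion, every point of $Z$ still lies on an edge. Cut $X$ along the remaining edges. Each piece $R$ is a compact flat surface with straight sides, no interior point of $Z$, and corner angles $\theta<\pi$. By Gauss–Bonnet,
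$$2\pi\chi(R)=\sum(\pi-\theta)>0 .$$
Hence $R$ is a disc whose boundary turns left through a total angle of $2\pi$. Its developing map sends the boundary bijectively onto the boundary of a convex polygon. This map is an orientation-preserving local homeomorphism, so a count of degrees shows that it identifies $R$ with that polygon. ∎

**Proposition 12.** *The cohomology of $C(X)$ is $\mathbb Z$, in degree $3g-3$, and is generated by $\Gamma_X$.*

*Proof.* Let $P$ be a convex lattice polygon, and lift its corners to the graph of $q$. The upper boundary of the convex hull of the lifted corners is the graph of a concave function $u_P$. By Lemma 4, its faces project to a triangulation $T^+(P)$.

The function $u_P$ dominates the interpolation of $q$ given by any other triangulation on the corners of $P$, and does so strictly somewhere. Since local concavity implies concavity, $T^+(P)$ is the only such triangulation whose diagonals are all illegal.

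For a convex decomposition $D$, let $T^+(D)$ be its refinement by the triangulations $T^+(P)$, and put
$$\Psi(D)=\sum_{P\in D}\int_P(u_P-q).$$
Each integral is invariant under translation of $P$. Adding a diagonal does not raise $\Psi$. It preserves $\Psi$ exactly when the diagonal belongs to $T^+(D)$, and in that case it also preserves $T^+(D)$.

For a triangle with side vectors $a,b,c$, the integral equals
$$\frac{\text{area}}{12}\,\big(q(a)+q(b)+q(c)\big).$$
Lattice triangles have area at least $\frac12$, so a bound on $\Psi(D)$ bounds the lengths of the edges of $T^+(D)$. The surface has finitely many saddle connections of bounded length. Hence the values of $\Psi$ are well ordered.

The graded complex splits according to the triangulation $T=T^+(D)$. If $T^+(D)=T$, then $D$ is obtained from $T$ by deleting illegal edges. Conversely, by Lemma 11 and the characterization of $T^+(P)$, deleting any set of illegal edges gives such a $D$.

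So the summand of $T$ is a shifted tensor product of complexes $\mathbb Z\xrightarrow{\cong}\mathbb Z$, one for each illegal edge of $T$. It is acyclic unless $T$ is the unique triangulation without illegal edges. Now apply Lemma 7. ∎

*Proof of Theorem 5.* By Proposition 10, the inclusion $\mathcal P\subset\mathcal A$ is a quasi-isomorphism. By (1) and Proposition 12, the cohomology of $\mathcal A$ lies in degree $3g-3$ and is free on the graphs $\Gamma_X$. Lemma 7, applied to the area, gives (ii).

The complex $C_g(\mathbb Z)$ is the direct summand of $C_g(\mathbb Z^2)$ spanned by flows with values in $\mathbb Z\times0$. It contains none of the graphs $\Gamma_X$, which gives (i). ∎

## 5. Weight systems

Let $\mathcal J_g=H^{3g-3}(G_g(\mathbb Z^2;\det))$, the space of trivalent graphs described in Example 2. Let $F_d\mathcal J_g$ be the subspace spanned by graphs of area at most $d$.

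**Corollary 13.** *For an integer $d\geq1$, the dimension of $F_d\mathcal J_g/F_{d-1}\mathcal J_g$ is the number of $\Sigma_d$-orbits of triples $(\sigma,\tau,B)$ such that:*

- *$\sigma,\tau\in\Sigma_d$ generate a transitive subgroup;*
- *$B\subset\{1,\dots,d\}$ has $g-1$ elements and contains every point moved by $\sigma\tau\sigma^{-1}\tau^{-1}$.*

*Every trivalent graph of area less than $g-1$ vanishes in $\mathcal J_g$.*

*Proof.* The proofs of Theorem 5 and Corollary 6 apply to the subcomplex of area at most $d$. So the graphs $\Gamma_X$ of area at most $d$ form a basis of $F_d\mathcal J_g$.

A connected cover of degree $d$ is given by its monodromy $(\sigma,\tau)$. The points over the origin are the cycles of the commutator, and $Z$ is encoded by the union $B$ of its cycles. The remaining $d-|B|$ points are unramified. Hence
$$1-g=\chi(X\setminus Z)=-d+(d-|B|)=-|B|.$$
In particular, $d\ge g-1$. ∎

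For $d=g-1$ there is no condition on the commutator. Thus $\dim F_{g-1}\mathcal J_g$ is the number of conjugacy classes of subgroups of index $g-1$ in a free group of rank two. For $g=2,\dots,7$ these numbers are $1,3,7,26,97,624$. Taking $\sigma$ to be a full cycle shows that they are at least $(g-2)!$.

For fixed $g$ and large $d$, the count in Corollary 13 is the kind of lattice point count that computes Masur–Veech volumes of strata of abelian differentials [8].

A *weight system* is a linear form on $\mathcal J_g$. Corollary 6 classifies them.

**Corollary 14.** *Let $f$ be any rational-valued function on the isomorphism classes of square-tiled surfaces of loop order $g$. There is exactly one weight system whose value on $\Gamma_X$, with its counterclockwise cyclic orders, is $f(X)$ for all $X$.*

**Example 15.** For a vertex $v$ with cyclically ordered half-edges $h_1,h_2,h_3$, put $m_v=\det(x(h_1),x(h_2))$. The Jacobi identities of the Poisson torus and of the quantum torus [9] show that
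$$\prod_vm_v\qquad\text{and}\qquad\prod_v(t^{m_v}-t^{-m_v})$$
are weight systems. Up to signs and normalization, these are the tropical multiplicities of Mikhalkin [18] and Block–Göttsche [2]. Corollary 14 describes all solutions of the same relations.

**Example 16.** Reversing the flow, $x\mapsto-x$, sends $\Gamma_X$ to the graph of the surface rotated by a half-turn. Take $X=\mathbb R^2/4\mathbb Z^2$ and $Z=\{(0,0),(1,0),(0,1)\}$. Then $-Z$ is not a translate of $Z$, so the two surfaces are not isomorphic. Hence weight systems detect the reversal of a planar flow already in loop order four. The analogous question for the reversal of a knot is open [14].

## 6. Wheels and links

We finish with two consequences for integer flows. In this section graphs are unmarked, coefficients are rational, and either orientation convention may be used.

**Wheels.** Fix nonzero integers $a_1,\dots,a_n$ with sum zero. Let $W_g(a)$ be the complex of connected graphs of loop order $g\ge 0$ with $n$ labeled legs, all valences at least three, and a nowhere-zero integer flow with values $a_i$ on the legs.

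The flow directs every edge, and every vertex has an input and an output. Graphs without directed cycles span a subcomplex. It is the commutative complex of [15, §7], colored by positive weights, and it governs strongly homotopy Lie bialgebras with a positive weight grading. The whole of $W_g(a)$ is its wheeled version in the sense of [17].

**Theorem 17.** *The inclusion of the graphs without directed cycles into $W_g(a)$ is a quasi-isomorphism.*

*Proof.* Apply the proof of Proposition 10 to the quotient. All vertices are thin, and legs count as half-edges but never as large edges. A full detachment neither creates nor destroys directed cycles. So the graded quotient is a sum of coinvariants, under finite groups, of the tensor products found in Step 3.

It remains to show that a graph with a directed cycle and no crowded vertex has a large edge. Each of its vertices either merges several inputs into one output, or divides one input into several outputs. Along the cycle, the weight increases at a merging vertex and decreases at a dividing one. So both kinds occur, and some edge of the cycle runs from a merging vertex to a dividing vertex. That edge is large. ∎

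**Links.** Now let $\widetilde G_g$ be the complex of closed graphs with arbitrary integer flows, so that zero edges are allowed. This is Kontsevich's complex with coefficients in the group algebra $\mathbb Q[H_1(F_g;\mathbb Z)]$. Call a flow *circular* if its support is a disjoint union of circles, possibly empty. Circular flows span a subcomplex.

**Theorem 18.** *The inclusion of the circular flows into $\widetilde G_g$ is a quasi-isomorphism.*

*Proof.* Filter the quotient by the number of zero edges. Let $K_{k,m}$ be the complex of connected graphs of loop order $k$ with a nowhere-zero flow on the edges and $m$ labeled legs of flow zero.

The graded quotient is a sum of coinvariants, under finite groups, of tensor products of complexes $K_{k,m}$, with one factor for each component of the support. Each summand has a factor with $k\ge2$. It therefore suffices to show that $K_{k,m}$ is acyclic for $k\ge2$.

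Erasing the legs and smoothing the bivalent vertices gives a graph $G$ in the sense of Section 1. The ways of putting the legs back are the cells of a decomposition of $|G|^m$. A cell records the vertex or edge containing each point, and the order of the points along each edge, allowing ties.

The splittings that do not change $G$ give the cellular coboundary. Those that split $G$ into $G'$ give the pullback along the contraction $|G'|^m\to|G|^m$. Filter by the number of edges of $G$, as is usual for graphs with legs [11]. The first page is then $G_k(\mathbb Z;V)$, where $V=H^*(|G|^m;\mathbb Q)$, twisted by $\det$ in the odd case. It is acyclic by Corollary 6. ∎

A circular flow orients its circles and gives each a positive weight. The differential preserves the multiset of weights. In the odd case, IHX along a circle is the relation STU.

The top cohomology of $\widetilde G_g$ is therefore a direct sum, over multisets of positive integers, of the spaces of connected Jacobi diagrams of degree $g-1$ on the corresponding oriented circles [1]. Here the circles count towards connectedness, and circles of equal weight are unlabeled. Thus integer flows on Kontsevich's complex recover the diagram spaces of Vassiliev's theory of links.
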